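% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\magnification 1200

\def\Q{\Bbb Q}
\def\C{\Bbb C}
\def\CP{\Bbb{CP}}
\def\m{\frak m}
\def\eps{\varepsilon}

\topmatter
\title
   Simple constructions of curves of degree 10 with 12 triple points
\endtitle

\abstract
We show in a few lines that the plane curve $t\mapsto(t^3:t^{10}-2t:t^9+1)$
has 12 ordinary triple points. The existence of an irreducible curve of degree 10
with these singularities is due to Orevkov. We also give a short proof of his result
that such curves degenerate to the union of the dual Hesse arrangement and a line,
and we verify his two explicit examples. No computer calculation is needed.
\endabstract
\endtopmatter

\document

Answering a question of Ro\'e, Orevkov [4] constructed an irreducible curve of degree 10
in $\CP^2$ with 12 ordinary triple points. He also found three rational quartics whose
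union has 19 triple points. Each of these examples disproves [1, Conjecture~1.6], according
to which a reduced plane curve with rational components and with all singularities of
multiplicity 3 has degree at most 9. In this note we give simpler proofs of
Propositions 1 and 2 of [4], for which we know of no other proofs.

The existence theorem follows from part (a) below, where the curve seems to be new.
Parts (b) and (c) make up [4, Proposition~1].

\proclaim{Proposition 1}
{\rm(a).} The curve
$$
   t\mapsto(t^3:t^{10}-2t:t^9+1)
$$
has degree $10$, and its singularities are $12$ ordinary triple points.

{\rm(b).} The same is true of the curve
$$
  t\mapsto\big((t^3+2)(t^6+3t^3+3):t(t^3+1)(t^3+2)(t^3+3):t^9+3t^6-3\big).
$$
In the chart $z=1$ it is the zero set of
$$
\split
 F={}&9(x-1)y^9-3(6x^4+8x^3-3x^2-6x+1)y^6\\
   &+(9x^7+24x^6+13x^5-8x^4-11x^3-x^2+2x-1)y^3\\
   &-(x+2)x^3(x^2-1)^3.
\endsplit
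$$

{\rm(c).} Let $f=(x-y)(x+y)^3+(2x+3y)z^3$ and $\omega=e^{2\pi i/3}$.
The quartic $f=0$ is parametrized by $t\mapsto(t^4-3t:t^4+2t:2t^3-1)$.
The singularities of the union of the quartics $f(\omega^kx,y,z)=0$, $k=0,1,2$,
are $19$ ordinary triple points.
\endproclaim

This is proved in \S1. For (a) one needs only \S1.1 and \S1.2.

The subject of \S2, which can be read separately, is the dual Hesse arrangement
$$
   \Delta=0,\qquad \Delta=(x^3-y^3)(y^3-z^3)(z^3-x^3).
$$

\proclaim{Proposition 2}
Let $L=\{\ell=0\}$ be any line which avoids the $12$ triple points of this arrangement.
Then $C_0=\{\ell\Delta=0\}$ belongs to an analytic family $C_u$, $|u|<1$, of curves of
degree $10$ in which every $C_u$ with $u\ne0$ is irreducible and has $12$ ordinary
triple points.
\endproclaim

\noindent
{\bf Remark 1.} In [4] this is proved for $\ell=2x+2y-z$, and then for $L$ in an unspecified
Zariski open set. The proof there perturbs a parametrization. It requires an explicit
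solution of nine linear equations in 18 unknowns over $\Q(\omega)$, followed by a
computation of the next order of the expansion and of a $9\times9$ determinant.

\medskip\noindent
{\bf Remark 2.} We perturb the equation instead. The method is classical: check that the
singular points impose independent conditions and apply the implicit function theorem.
It goes back to Severi and Brusotti for nodes; see [3] for the general theory.
According to [4, Remark~2], the general existence theorems for Cartesian equations do not
cover the present case. Our point is that the independence can be checked directly (Lemma~2).


\head \S1. Explicit curves \endhead

\subhead 1.1. Reduction to counting preimages \endsubhead
We use the genus formula in the following standard way.

\proclaim{Lemma 1}
Let $x,y,z\in\C[t]$, where $\deg x\le\deg z=9$, $\deg y=10$, and $x,z$ are coprime.
Suppose that $12$ distinct points have at least three preimages each under
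$\varphi=(x:y:z):\CP^1\to\CP^2$. Then the image of $\varphi$ has degree $10$,
these points are ordinary triple points of it, and it has no other singularities.
\endproclaim

\demo{Proof}
The only preimage of $(0:1:0)$ is $t=\infty$, and $z/y$ has a simple zero there.
So $\varphi$ is birational onto its image. The image therefore has degree 10, and the
$\delta$-invariants of its singular points add up to $36=12\cdot3$.
A point with $r$ preimages has $r$ local branches, whence $\delta\ge r(r-1)/2$,
with equality only if the branches are smooth and pairwise transverse.
The assertion follows. \qed
\enddemo

\subhead 1.2. A curve with a symmetry of order 9 \endsubhead
Let us prove Proposition~1(a). Here
$$
   x=t^3,\qquad y=t(z-3),\qquad z=t^9+1.
$$
If $a^3=2$, then the three roots of $t^3=a$ are mapped to $(a:0:3)$.
This gives three points.

Now let $c$ be one of the nine solutions of $c^9=27$. Put $\eps=c^3/3$, so that $\eps^3=1$.
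The equation
$$
   t^3+\eps=ct^2                                         \tag1
$$
has three distinct nonzero roots, since neither $0$ nor $2c/3$ satisfies it.
Let $t$ be one of them. When we cube (1), the terms $3\eps t^6$ cancel and we are left with
$z=-3\eps^2t^3$. Hence
$$
   y=t(z-3)=-3\eps^2t\,(t^3+\eps)=-3\eps^2ct^3=cz.
$$
So all three roots are mapped to $(-\eps/3:c:1)$. This gives nine more points,
and Lemma~1 applies. \qed

\medskip\noindent
{\bf Remark 3.} We found this curve with the help of Orevkov's reduction [4, \S1.1], which
asks for curves of bidegrees $(1,3)$ and $(3,1)$ in $\CP^1\times\CP^1$ having three points
of contact of order 3. We took the graph of $s\mapsto3s/(1+s^3)$ and its mirror image in
the diagonal. This pair has an extra symmetry of order 3, and that is why the nine points
above form a single orbit.

\subhead 1.3. Orevkov's curve \endsubhead
To prove Proposition~1(b), we set $s=t^3+2$ as in [4, \S1.2], from where the cubic forms
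$P$ and $Q$ are also taken (up to signs):
$$
\gather
   x=s^3-s^2+s,\qquad y=t(s^3-s),\qquad z=s^3-3s^2+1,\\
   P=x^3+3x^2z-z^3,\qquad Q=x^3+x^2z+xz^2.
\endgather
$$
The polynomials $x(s)$ and $z(s)$ are coprime. On the curve we have
$$
\align
  P&=3s^9-9s^8+6s^7-13s^6+39s^5-30s^4-8s^3+12s^2-1,\\
  Q&=3s^9-15s^8+31s^7-30s^6+12s^5+5s^4-6s^3+s,
\endalign
$$
and so
$$
   sP+Q=3(s-2)(s^3-s)^3=3y^3.                            \tag2
$$

The values $s=0,1,-1$ give the points $(0:0:1)$, $(1:0:-1)$, $(1:0:1)$,
with three preimages each.

Let $\xi$ be a root of $P(\xi,1)=\xi^3+3\xi^2-1$; it has degree 3 over $\Q$.
The cubic $x(s)-\xi z(s)$ has three distinct roots. Indeed, a multiple root $s$ would be a
zero of $x'z-xz'=1-2s+6s^2-2s^3-2s^4$, which is irreducible over $\Q$ (apply Eisenstein's
criterion to the reciprocal polynomial), and the quartic field $\Q(s)$ cannot contain $\xi$.
At each of the three roots, (2) reads $3(y/z)^3=Q(\xi,1)\ne0$. Thus, as $t$ runs over the
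cube roots of $s-2$, the ratio $y/z$ runs over the three cube roots $\eta$ of $Q(\xi,1)/3$.
So the nine points $(\xi:\eta:1)$ have three preimages each, and Lemma~1 applies.

It remains to find the equation. In the chart $z=1$ we have
$(x-1)s^3-(3x-1)s^2-s+x=0$ on the curve, and (2) gives $s=W/P$ with $W=3y^3-Q$.
Hence
$$
   (x-1)W^3-(3x-1)W^2P-WP^2+xP^3
$$
vanishes on the curve. Expanding in powers of $y$, we see that this polynomial is $3F$
(for the term free of $y$, this is the first equality of (2) with $-x$ in place of $s$).
Since $\deg F=10$, it defines the curve. \qed

\subhead 1.4. Three quartics of one pencil \endsubhead
We turn to Proposition~1(c). For the given parametrization,
$x-y=-5t$, $x+y=tz$, and $2x+3y=5t^4$. So it satisfies $f=0$, has no base points,
and has the inverse $t=(x+y)/z$. Thus $f=0$ is an irreducible rational quartic.
At $(1:-1:0)$ it has an ordinary triple point with tangent cone $2(x+y)^3=z^3$,
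and by the genus formula it is smooth elsewhere. Next,
$$
  f(\omega^kx,y,z)=\omega^kx\,(x^3-2y^3+2z^3)+y\,(2x^3-y^3+3z^3).
$$
Any two of the three quartics therefore meet exactly where both summands vanish,
that is, where $(x^3:y^3:z^3)$ is one of
$$
   (0:0:1),\qquad(0:3:1),\qquad(-2:0:1),\qquad(-4:1:3).
$$
These are $1+3+3+9=16$ points. By B\'ezout's theorem, the quartics are smooth and
pairwise transverse at each of them. With the triple points of the quartics themselves,
we get $16+3=19$ ordinary triple points. \qed


\head \S2. Perturbation of the dual Hesse arrangement with an added line \endhead

\subhead 2.1. The triple points impose independent conditions \endsubhead
The singular points of $\{\Delta=0\}$ are 12 ordinary triple points $p_1,\dots,p_{12}$:
the three {\it vertices\/} of the coordinate triangle and the nine {\it grid points\/}
$(\alpha:\beta:1)$, $\alpha^3=\beta^3=1$. The line $2x+2y=z$ of [4] avoids them all,
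since $|\alpha+\beta|\ge1$.

Let $\Cal O_p$ be the local ring of $\CP^2$ at $p$ and $\m_p$ its maximal ideal.
We regard forms as elements of $\Cal O_p$ by passing to an affine chart; a change of chart
multiplies all forms of a given degree by the same unit. Denoting partial derivatives by
subscripts, we set
$$
   I_p=(\Delta_x,\Delta_y,\Delta_z)+\m_p^3\subset\Cal O_p .
$$
Let $V$ be the space of forms of degree 10.

\proclaim{Lemma 2}
The map $V\to\bigoplus_{k=1}^{12}\Cal O_{p_k}/I_{p_k}$ is surjective.
\endproclaim

\demo{Proof}
In the chart $z=1$, the functions $a=x^3-1$ and $b=y^3-1$ are local coordinates at every
grid point $p$. Let $\lambda_p$ be the product of those four factors $x-\alpha$, $y-\beta$
of $ab$ which do not vanish at $p$. For $i+j\le2$, the polynomial $\lambda_pa^ib^j$ has
degree at most 10. Its initial term at $p$ is a nonzero multiple of $a^ib^j$, and it
vanishes to order greater than $i+j$ at the other grid points. Using these polynomials for
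$i+j=0,1,2$ in turn, we can prescribe arbitrary 2-jets at the nine grid points.

It remains to realize an arbitrary class at one vertex, together with zero classes at the
other eleven points. By symmetry, we may take the vertex $p=(0:0:1)$. Consider the form of
degree 8
$$
   G=\frac{z^2\Delta_x}{3x^2}=z^2(y^3-z^3)(y^3+z^3-2x^3).
$$
At the ten triple points with $x\ne0$ it is a multiple of $\Delta_x$.
At $(0:1:0)$ it is a multiple of $\Delta_z$, because there $\Delta_z$ is $z^2$ times a unit.
Finally $G(p)\ne0$, so the products of $G$ with quadratic forms give all of
$\Cal O_p/\m_p^3$. \qed
\enddemo

\noindent
{\bf Remark 4.} The lemma was suggested by the known fact that the dual Hesse arrangement
is free with exponents $(1,4,4)$. See [2] for the relation between Jacobian syzygies and
deformations of plane curves.

\subhead 2.2. A perturbation which keeps the triple points \endsubhead
The line $L$ meets the arrangement at nine distinct points, which are nodes of $C_0$.
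Choose coordinates $(v:w:\ell)$ such that $v\ne0$ at these nodes.
Then $\Delta(1,w,0)$ has nine simple roots, and so the form
$$
   H=v^2\Delta_w\in V
$$
vanishes at none of the nodes.

We pass to the chart $\ell=1$, which contains all the $p_k$. Now $V$ is the space of
polynomials in $v,w$ of degree at most 10, and $\ell\Delta$ becomes $\Delta$.
Since $\Delta\in\m_{p_k}^3$, Euler's formula gives
$$
   I_{p_k}=\C\Delta_v+\C\Delta_w+\m_{p_k}^3.                \tag3
$$
Write $j_q(g)\in\C^6$ for the derivatives of order at most 2 of $g$ at $q$, and consider
$$
   \Psi:V\times(\C^2)^{12}\to(\C^6)^{12},\qquad
   (g,q_1,\dots,q_{12})\mapsto\big(j_{q_k}(g)\big)_k .
$$
This map vanishes at $(\Delta,p_1,\dots,p_{12})$, where its differential is
$$
   (h,\xi_1,\dots,\xi_{12})\mapsto\big(j_{p_k}(h+\partial_{\xi_k}\Delta)\big)_k .
$$
By (3) and Lemma~2 the differential is surjective. So $\Psi^{-1}(0)$ is a complex manifold
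near this point, and every vector in the kernel is tangent to an analytic arc in it.
The kernel contains the vector $h=H$, $\xi_k=(0,-v(p_k)^2)$, because
$$
   H+\partial_{\xi_k}\Delta=\big(v^2-v(p_k)^2\big)\Delta_w\in\m_{p_k}^3 .
$$
We obtain an analytic family of forms
$$
   F_u=\ell\Delta+uH+O(u^2)
$$
such that $F_u$ vanishes to order at least 3 at points $q_k(u)$ tending to $p_k$.
For small $u$, the cubic term of $F_u$ at $q_k(u)$ still has three distinct linear factors.
Hence $C_u=\{F_u=0\}$ has 12 ordinary triple points.

\subhead 2.3. Irreducibility \endsubhead
Let $r$ be a node of $C_0$. In an affine chart, $r$ is a nondegenerate critical point of
$F_0$. So for small $u$ the function $F_u$ has just one critical point in a fixed
neighborhood of $r$, and the critical value is $uH(r)+O(u^2)$. As $H(r)\ne0$, the curve
$C_u$ is smooth in this neighborhood for all small $u\ne0$.

Suppose that $F_{u_n}=A_nB_n$, with nonconstant factors, for a sequence of nonzero
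$u_n\to0$. After rescaling the factors and passing to a subsequence, we have $A_n\to A$ and
$B_n\to B$, where $A,B$ are nonconstant and $AB=\ell\Delta$. Say $\ell$ divides $A$.
Then $B$ vanishes on one of the nine lines, so the curves $A=0$ and $B=0$ cross transversally
at a node $r$ of $C_0$. It follows that $A_n$ and $B_n$ have a common zero tending to $r$.
This is a singular point of $C_{u_n}$, a contradiction.

Thus $C_u$ is irreducible for all small $u\ne0$. Rescaling $u$ completes the proof of
Proposition~2. \qed


\Refs

\ref\no1 \by A.~Dimca, B.~Harbourne, G.~Sticlaru
\paper On the Bounded Negativity Conjecture and singular plane curves
\jour arXiv:2101.07187 \endref

\ref\no2 \by A.~Dimca, G.~Sticlaru
\paper Deformations of plane curves and Jacobian syzygies
\jour arXiv:1808.05524 \endref

\ref\no3 \by G.-M.~Greuel, C.~Lossen, E.~Shustin
\book Singular Algebraic Curves \publ Springer \yr 2018 \endref

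\ref\no4 \by S.~Yu.~Orevkov
\paper On curves of degree 10 with 12 triple points
\jour arXiv:2601.07809 \endref

\endRefs
\enddocument
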